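\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\bf T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\NN}{{\mathcal N}}
\DeclareMathOperator{\Inv}{Inv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title[Faults and expansion maps]{Faults and expansion maps of tilings with infinite local complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which linear maps are, up to powers, the expansions of substitution tilings with finitely many prototiles up to translation, when finite local complexity is not assumed. In dimension at most five, and in every dimension for maps with real spectrum, the answer is a Perron condition on the characteristic polynomial alone. It admits maps that finite local complexity forbids. In every dimension we determine which of these maps allow infinite local complexity: all except those whose eigenvalues are simple and Galois conjugate. The main tool is a theorem about tilings by translates of finitely many tiles of arbitrary shape, in any dimension: infinite local complexity always comes from faults.
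\end{abstract}

\maketitle

\section{Definitions}

Frank and Sadun \cite{FS} sort tilings with infinite local complexity by the source of the complexity: labels, rotations, or shears. In the last class there are finitely many tiles up to translation, and the standard examples are substitution tilings whose supertiles slide along fault lines. Two basic questions arise. The first is whether sliding is the only mechanism, as Kenyon \cite{K1} showed in the plane. The second is which linear maps can expand such a tiling. The theory of expansion maps begun by Thurston \cite{Th} uses finite local complexity from its first step.

We answer the first question in every dimension. We then settle the second up to powers, apart from one borderline case that cannot occur below dimension six.

\subsection{Tiles, tilings, and substitutions}

A {\em tile} is a nonempty compact subset of $\R^d$ that is the closure of its interior and has boundary of measure zero. It need not be connected. We fix finitely many labeled prototiles $T_j$, each containing the origin and of diameter at most $D$. The tile $A=T_j+t_A$ has {\em type} $j$ and {\em position} $t_A$. The {\em offset} of two tiles is the difference of their positions. A {\em tiling} is a cover of $\R^d$ by such tiles with disjoint interiors. It has {\em finite local complexity} (FLC) if the offsets of touching tiles form a finite set, and {\em infinite local complexity} (ILC) otherwise.

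A {\em substitution} consists of a linear map $\phi$ whose eigenvalues have modulus greater than one, called the {\em expansion}, and a subdivision of each $\phi T_j$ into tiles. Our substitutions are always primitive: for large $n$, every supertile $\phi^nT_j$ contains every tile type. The words FLC and ILC then refer to tiles that touch within a supertile.

\subsection{Walls and faults}

Let $G$ be the closure of an open set. For $q\in\partial G$, put
$$\Inv(G,q)=\{w\in\R^d:\ \partial_w\one_G=0\text{ near }q\},$$
with derivatives taken in the sense of distributions. This is a proper subspace, and near $q$ the set $G$ is a cylinder along it.

\begin{dfn}
A {\em wall} is a nonempty relatively open subset $S$ of such a boundary $\partial G$. It is a {\em $W$-wall} if $\Inv(G,q)=W$ for all $q\in S$. A {\em fault} of a tiling is a $W$-wall for which $W\ne0$ and $G$ is a finite union of tiles. We call $W$ its {\em direction}.
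\end{dfn}

Every wall contains a $W$-wall for some $W$, near a point where $\Inv$ has maximal dimension.

\begin{thm}\label{faults}
For each finite set of prototiles there are a finite set $\Phi\subset\R^d$ and a finite family $\VV$ of subspaces such that the following hold in every tiling.
\begin{enumerate}
\item[(a)] If two tiles contain a common $W$-wall, their offset lies in $\Phi+W'$ for some $W'\in\VV$ with $W'\subset W$.
\item[(b)] If a subspace $E$ contains the directions of all faults, then the offsets of touching tiles lie in $\Phi+E$.
\end{enumerate}
In particular, a tiling without faults has FLC.
\end{thm}

Kenyon's planar theorem also treats rotations and produces arbitrarily long faults; we consider translations only. Faults of axis-parallel polygonal tiles are studied in \cite{DGGM}.

\subsection{Expansion maps}

Under FLC, the eigenvalues of an expansion are algebraic integers that dominate their other Galois conjugates. This is due to Lind \cite{Li} for $d=1$, Thurston \cite{Th} for planar similarities, Kenyon and Solomyak \cite{KS} for diagonalizable maps, and Kwapisz \cite{Kw} in general. The converse is conjectured in \cite{KS}; see \cite{K3} for planar similarities. Substitutions with ILC appear in \cite{K2,Da,FR}, and Lee and Solomyak \cite{LS} develop their spectral theory.

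Write $m(\lambda)$ for the algebraic multiplicity of $\lambda$ as an eigenvalue of $\phi$.

\begin{dfn}
The map $\phi$ has {\em Perron spectrum} if its eigenvalues are algebraic integers, and $m(\gamma)\ge m(\lambda)$ whenever $\gamma$ is a conjugate of an eigenvalue $\lambda$ with $|\gamma|\ge|\lambda|$. It is {\em stable} if its eigenvalues are algebraic, and no two distinct numbers among all their conjugates have a root of unity as their ratio.
\end{dfn}

Every map with algebraic eigenvalues has a stable power. For a stable map, the conditions on eigenvalues below are unchanged by passing to a power.

\begin{thm}\label{necessary}
Let $\phi$ be the expansion of a substitution, with or without FLC. Then its eigenvalues are algebraic integers. Suppose that $\phi$ is stable and that $\gamma$ is a conjugate of an eigenvalue $\lambda$.
\begin{enumerate}
\item[(a)] If $|\gamma|\ge|\lambda|$, then $\gamma$ is an eigenvalue.
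\item[(b)] If $|\gamma|>|\lambda|$, then $m(\gamma)\ge m(\lambda)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{classification}
Let $\phi$ be stable and expanding. Suppose that $d\le5$, or that no repeated non-real eigenvalue $\lambda$ has a conjugate of modulus $|\lambda|$ other than $\lambda$ and $\bar\lambda$. Then some power of $\phi$ is the expansion of a substitution if and only if $\phi$ has Perron spectrum.
\end{thm}

\begin{thm}\label{dichotomy}
Let $\phi$ be stable and expanding with Perron spectrum, in any dimension. Then some power of $\phi$ is the expansion of a substitution. Moreover:
\begin{enumerate}
\item[(a)] If the eigenvalues of $\phi$ are simple and mutually conjugate, every substitution whose expansion is a power of $\phi$ has FLC.
\item[(b)] Otherwise, some power of $\phi$ is the expansion of a substitution with ILC.
\end{enumerate}
\end{thm}

The Jordan form plays no role here, although it does under FLC. In the Appendix we show that a matrix singled out in \cite{KS} as a forbidden expansion is realized, up to a power, by tilings that necessarily have ILC.

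\subsection{Outline}

In Section \ref{sec-perturb} we show that small perturbations of a patch obey a differential equation, and deduce Theorem \ref{faults}. Section \ref{sec-tools} collects tools for substitutions. In Section \ref{sec-slices} we find a lower-dimensional substitution along every fault, which gives Theorems \ref{necessary}(a) and \ref{dichotomy}(a). Section \ref{sec-mult} treats multiplicities, and Section \ref{sec-realize} constructs substitutions. In Section \ref{sec-geography} we summarize the classification and state what remains open. The Appendix contains examples.

\section{Perturbations of a patch}\label{sec-perturb}

Let $B_\rho$ be the open ball of radius $\rho$ about the origin, and let $\Delta_wg(x)=g(x+w)-g(x)$. We say that $A_1,\dots,A_r$ {\em tile} an open set if $\sum_i\one_{A_i}=1$ almost everywhere on it. We use three classical results.
\begin{enumerate}
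\item[(F1)] (Ehrenpreis, Palamodov; see \cite[Ch.~8]{Bj}.) Given a homogeneous linear system of PDE with constant coefficients, there are finitely many irreducible varieties $Z_j\subset\C^d$ and vectors of polynomials $b_j(x,\xi)$ with the following property. The functions $b_j(x,\xi)e^{\xi\cdot x}$, $\xi\in Z_j$, are solutions, and their span is dense in the space of smooth solutions on any ball.
\item[(F2)] (Malgrange \cite[Ch.~VI]{Ma}.) An ideal of $C^\infty(N)$, for $N\subset\R^n$ open, is closed if it is generated by finitely many real analytic functions.
\item[(F3)] (Cartan; see \cite{GR}.) The ideal sheaf generated by any family of entire functions is coherent. Hence finitely many members that generate its stalk at $0$ generate it on a neighborhood of $0$.
\end{enumerate}

\subsection{Clusters}

Suppose that the tiles $A_i$ are displaced by vectors $\delta_i$, and that $E$ is a proper subspace. A {\em cluster modulo $E$} is the union of those $A_i+\delta_i$ for which $\delta_i$ lies in a given coset of $E$.

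\begin{prop}\label{clusters}
Let $A_1,\dots,A_r$ tile $B_2$. There are $\epsilon>0$ and subspaces $V_1,\dots,V_s$ with the following property. If $|\delta_i|<\epsilon$ and the $A_i+\delta_i$ also tile $B_2$, then for every proper subspace $E$, every cluster $C$ modulo $E$, and all $v_l\in V_l$,
\begin{equation}\label{pde}
\Big(\prod_{l:\,V_l\not\subset E}\partial_{v_l}\Big)\one_C=0\quad\text{on }B_1.
\end{equation}
\end{prop}

\begin{proof}
Lengthening the list preserves (\ref{pde}), so by compactness it suffices to work near one point $x_0\in\overline{B_1}$. Put $g_1=\one_{A_1}-1$ and $g_i=\one_{A_i}$ for $i>1$. The displaced tiles tile $B_2$ exactly when $\sum_ig_i(x-\delta_i)=0$ there.

Let $\PP$ be the module of all tuples of polynomials $(p_i)$ with $\sum_ip_i(\partial)g_i=0$ near $x_0$. It is finitely generated, so these equations all hold on one ball $B(x_0,2\eta)\subset B_2$. For a smooth solution $e=(e_i)$ of $\PP$ on $B_\eta$, put
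$$h_e(\delta)=\sum_ie_i(-\delta_i).$$
A test function $\psi$ supported in $B(x_0,\eta)$ gives the solution $e_i(y)=\int g_i(x+y)\psi(x)\,dx$, and we write $h^\psi$ for its $h_e$. Every $h^\psi$ vanishes at $\delta$ if the displaced tiles tile $B_2$.

{\em Step 1. If such a $\delta$ is small, then $h_e(\delta)=0$ for every exponential polynomial solution $e$.}
We may take $e$ real. Let $\mathcal J$ be the ideal of analytic germs at $\delta=0$ generated by these $h_e$, and let $h_1,\dots,h_q$ be a minimal generating set among them. By (F3) and a partition of unity, all these $h_e$ lie in the ideal $(h_1,\dots,h_q)\,C^\infty(N)$ for one neighborhood $N$ of $0$. By (F1) and (F2), so does every $h^\psi$.

A differential operator at $\delta=0$ sends $h_e$ to $\sum_ip_i(\partial)e_i(0)$, for certain polynomials $p_i$ independent of $e$. If it kills every $h^\psi$, then $(p_i)\in\PP$, so it kills every $h_e$. By linear algebra, for each $k$ there are test functions $\psi_l$ such that $h_l-h^{\psi_l}$ vanishes to order $k$ at $0$. Write
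$$h_l-h^{\psi_l}=\sum_{l'}c_{ll'}h_{l'}$$
with $c_{ll'}$ smooth. For large $k$, the Artin--Rees lemma puts the Taylor series of the left side in $\mathfrak m\mathcal J$, where $\mathfrak m$ is the maximal ideal of the ring of formal power series. Minimality gives $c_{ll'}(0)=0$. Thus the matrix $I-c$ is invertible near $0$, and there the $h_l$ vanish wherever the $h^{\psi_l}$ do. This proves Step 1.

{\em Step 2. An equation for clusters.}
Apply (F1) to $\PP$. Let $V_j$ be the space of $v\in\R^d$ for which $\xi\cdot v$ is constant on $Z_j$, and call the constant $c_j(v)$. Step 1, applied to translates of the solutions in (F1), gives
$$\sum_ib_{j,i}(x-\delta_i,\xi)\,e^{-\xi\cdot\delta_i}=0\qquad(x\in\R^d,\ \xi\in Z_j).$$
Group the terms by the class of $\delta_i$ modulo $V_j$. On $Z_j$, each group is a polynomial times one exponential, and each group vanishes separately. Otherwise take a shortest linear relation among these exponentials over the function field of $Z_j$, divide by one term, and differentiate. This shows that $e^{\xi\cdot v}$ is rational on $Z_j$ for some $v\notin V_j$. That is impossible, because $\xi\cdot v$ has a pole at infinity on some curve in $Z_j$.

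So if $V_j\subset E$, the sum over the indices of a cluster vanishes. If $V_j\not\subset E$, the solutions belonging to $Z_j$ are killed by any product of $k$ operators $\partial_v-c_j(v)$ with $v\in V_j$, where $k$ exceeds the degree of $b_j$. List each $V_j$ $k$ times. By the density in (F1), the function $g=\sum g_i(\cdot-\delta_i)$, summed over the cluster, satisfies
$$\prod_{l:\,V_l\not\subset E}(\partial_{v_l}-c_l)\,g=0\quad\text{on }B(x_0,\eta)$$
for certain constants $c_l$, provided that all $|\delta_i|<\eta$.

{\em Step 3. Removing the constants.}
Suppose that the first factor has $c_1\ne0$. Replace each other factor by the operator that sends $g$ to $g(\cdot+h v_l)-e^{c_lh}g$, with $h$ small, and apply these operators to $g$. The result $g'$ takes finitely many values and is killed by $\partial_{v_1}-c_1$. This forces $g'=0$. Letting $h\to0$ shows that the first factor can be omitted. In this way we discard all factors with $c_l\neq 0$. Finally, $g$ is $\one_C$ or $\one_C-1$, and adding $\R^d$ to the list kills the constant.
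\end{proof}

\subsection{Faults}

\begin{lem}\label{peel}
Let $C$ be a finite union of tiles with $\partial_{v_1}\cdots\partial_{v_s}\one_C=0$ on an open set $O$. If a wall $S\subset\partial G$ lies in $\partial C\cap O$, then $v_l\in\Inv(G,q)$ for some $l$ and some $q\in S$.
\end{lem}

\begin{proof}
Shrink $O$ to a ball with $S=\partial G\cap O$, and induct on $s$. Put $g=\partial_{v_2}\cdots\partial_{v_s}\one_C$. The support $N$ of $\nabla g$ in $O$ lies in $\partial C$, so it is nowhere dense. It is also invariant along $v_1$. If $S\not\subset N$, then $s\ge2$ and $g=0$ near a point of $S$, so induction applies.

Suppose that $S\subset N$ and that $G$ is not invariant along $v_1$ in $O$. Then some segment parallel to $v_1$ joins the interior of $G$ to its complement. So do all nearby parallel segments. Each of them meets $S$ and hence lies in $N$. This gives $N$ an interior point, a contradiction.
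\end{proof}

\begin{proof}[Proof of Theorem \ref{faults}]
Let $r_0$ bound the number of tiles of a tiling that meet a ball of radius $2$. The lists of at most $2r_0$ tiles that meet $\overline{B_2}$ and tile $B_2$ form a compact set. So each is a displacement, allowed by Proposition \ref{clusters}, of one of finitely many {\em reference lists}. Combine their subspaces into one list $V_1,\dots,V_s$. Let $\VV$ consist of all sums of the $V_l$, including $0$, and let $\Phi$ be the set of offsets in the reference lists.

For (a), move a point of the common wall of $A$ and $A'$ to the origin. Let $E\in\VV$ be the sum of those $V_l$ that lie in $W$. If the offset is not in $\Phi+E$, then $A$ and $A'$ belong to different clusters modulo $E$. Near the origin, the wall then lies in the boundary of the cluster $C$ of $A$. In (\ref{pde}) we can choose every $v_l$ outside $W$, contradicting Lemma \ref{peel}.

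For (b), move a point of $A\cap A'$ to the origin. If the offset is not in $\Phi+E$, the origin lies on the boundary of the cluster $C$ of $A$ modulo $E$. Then $\partial C\cap B_1$ contains a $W$-wall of $C$, and $W\subset E$ by hypothesis. Choosing every $v_l$ outside $E$ again contradicts Lemma \ref{peel}.
\end{proof}

The proof of (a) applies to any list of at most $2r_0$ tiles that tiles a ball of radius $2$ centered on the wall. The list need not extend to a tiling of $\R^d$.

\section{Tools for substitutions}\label{sec-tools}

\subsection{From digits to tiles}

Consider a finite directed graph with a {\em digit} $d_e\in\R^d$ on each edge. For a path $\omega=e_1\cdots e_n$, put $d_\omega=\sum_k\phi^{n-k}d_{e_k}$. A substitution gives such a graph, with the tile types as vertices. The following converse is essentially due to Lagarias and Wang \cite{LW}.

\begin{lem}\label{digits}
Let $\phi$ be expanding. Suppose that there are constants $c,c'>0$ such that, for all $n$, there are at least $c|\det\phi|^n$ paths of length $n$, and at most $c'$ of them have $d_\omega$ in any given unit ball. Then a power of $\phi$ is the expansion of a substitution. If the graph is primitive, the compact sets defined by
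$$\phi T_j=\bigcup_{e:\,j\to i}(T_i+d_e)$$
are themselves the prototiles of a substitution.
\end{lem}

\begin{proof}
The spectral radius of the graph is $|\det\phi|$. Passing to a component of a power, we may assume that its matrix $M$ is primitive. Sum over the paths of length $n$ from $j$ to form the measures $|\det\phi|^{-n}\sum_\omega\delta_{\phi^{-n}d_\omega}$. They have a nonzero weak limit with bounded density, supported on $T_j$. So the vector $v$ of volumes is positive. It satisfies $|\det\phi|\,v\le Mv$, and Perron--Frobenius theory forces equality. Thus the pieces overlap in null sets.

By the Lebesgue density theorem, there are unit balls in which the sets $\phi^nT_j$ have density tending to $1$. Boundedly many pieces meet each such ball. In the limit, finitely many translates of the $T_i$ cover a ball, so some $T_i$ has interior. By primitivity, each $T_j$ is the closure of its interior.

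The volumes $v'$ of the interiors satisfy $|\det\phi|\,v'\ge Mv'$, so equality holds here too. Hence the boundary volumes $v-v'$ form a nonnegative eigenvector of $M$. For large $n$ some piece lies in the interior of $\phi^nT_j$ and contributes nothing to its boundary. This forces $v-v'=0$.
\end{proof}

For the rest of this section and the next two, fix a substitution. We freely replace $\phi$ by a power. We may then assume that $\|\phi^{-1}\|\le1/2$, and that some tile $A_0$ contains the origin in its interior and occurs in the subdivision of $\phi A_0$. The supertiles $\phi^nA_0$ increase to a tiling $\T$, and $\phi\T$ subdivides into $\T$. We write $t(x)$ for the position of the tile containing $x$, which is defined almost everywhere.

\subsection{Rational subspaces}

Let $\Xi$ be the set of offsets between tiles of the same type in $\T$. Then $\phi\Xi\subset\Xi$. A $\phi$-invariant subspace $R$ is {\em rational} if $0$ is isolated in the image of $\Xi$ in $\R^d/R$. The zero subspace is rational.

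\begin{lem}\label{rational}
A rational subspace $R\ne0$ is spanned by $\Xi\cap R$, and a power of $\phi|_R$ is the expansion of a substitution on $R$.
\end{lem}

\begin{proof}
The tiles that meet $R$ have finitely many {\em states}, meaning pairs (type, position modulo $R$). Along any line in $R$ we find tiles with the same state that are arbitrarily far apart. This proves the first claim.

For the second, choose a linear section $\iota:\R^d/R\to\R^d$, and represent the state $(j,y)$ by the tile $T_j+\iota(y)$. Suppose that the subdivision of $\phi(T_j+\iota(y))$ contains $T_{j'}+\iota(y')+w$, where $w\in R$ and $(j',y')$ is one of our states. Then draw an edge from $(j,y)$ to $(j',y')$ with digit $w$. Distinct paths from one vertex give tiles with disjoint interiors. The tiles coming from $A_0$ cover $R\cap\phi^nA_0$. So Lemma \ref{digits} applies in $R$.
\end{proof}

The next lemma isolates an argument of Kenyon and Solomyak \cite{KS}. Let $\Theta$ be either a vector-valued distribution, or a map from $\R^d$ to subsets of $\C^n$ with closed graph. Call $\Theta$ {\em covariant} if it agrees, up to translation, on the interiors of tiles of the same type, and $\Theta\circ\phi=\beta\Theta$ for some invertible linear map $\beta$.

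\begin{lem}\label{covariant}
If $\Theta$ is covariant, the subspace $L$ of directions along which $\Theta$ is invariant is rational.
\end{lem}

\begin{proof}
Clearly $\phi L=L$. If $L$ is not rational, there are $v_k\in\Xi$ whose components $v_k'$ orthogonal to $L$ are nonzero and tend to $0$. We may assume that they come from one tile type and that $v_k'/|v_k'|\to e$. Inside a tile of that type, $\Theta$ is invariant under translation by each $v_k'$. So it is invariant along $e$ on some ball.

For large $k$, the image of this ball under $\phi^k$ contains a tile of the same type as $A_0$. Hence, on a fixed ball $B\subset A_0$ about the origin, $\Theta$ is invariant along $\phi^ke$ for all large $k$. These vectors span a $\phi$-invariant subspace, so the same holds for all $k\in\Z$. Therefore $\Theta$ is invariant along $e$ on every $\phi^kB$. This gives $e\in L$, a contradiction.
\end{proof}

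\subsection{Address functions}

The following construction comes from \cite{Th,KS}, but without FLC it may produce a discontinuous function. Let $u:\R^d\to\C^n$ be real-linear with $u\circ\phi=Ju$, where the matrix $J$ has $\lambda$ as its only eigenvalue. Let $\sigma$ be a field automorphism of $\C$ such that $\gamma=\sigma(\lambda)$ has modulus greater than one. Put $\alpha=\sigma\circ u$ and $J_\sigma=\sigma(J)$. Then $\alpha$ is additive and $\alpha\circ\phi=J_\sigma\alpha$.

Since $t(\phi x)-\phi\,t(x)$ takes finitely many values, the {\em address function}
$$f(x)=\lim_{k\to\infty}J_\sigma^{-k}\,\alpha\big(t(\phi^kx)\big)$$
is a uniform limit, defined and continuous outside the null set formed by the tile boundaries of all the tilings $\phi^{-k}\T$. It has three properties:
\begin{itemize}
\item $f\circ\phi=J_\sigma f$;
\item $f-\alpha\circ t$ is bounded;
\item $f(x+v)=f(x)+\alpha(v)$ on $A$, if $A$ and $A+v$ are tiles of the same type.
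\end{itemize}
Thus $\nabla f$ is covariant. Let $L_f$ be the rational subspace given by Lemma \ref{covariant}. There is a real-linear map $\ell:L_f\to\C^n$ with
\begin{equation}\label{slope}
\Delta_ef=\ell(e)\ \ (e\in L_f),\qquad \ell\circ\phi=J_\sigma\ell,\qquad \ell=\alpha\text{ on }\Xi\cap L_f.
\end{equation}

When the offsets are finite, we recover the argument of \cite{KS}.

\begin{lem}\label{finite}
Let $n=1$, and suppose that $u\ne0$ takes finitely many values on the offsets of touching tiles. Then $\lambda$ is an algebraic integer, $f$ is continuous, and
\begin{equation}\label{lipschitz}
|f(x)-f(y)|\le c\,(1+|x-y|).
\end{equation}
If $|\gamma|\ge|\lambda|$, then $\ell\ne0$, and so $\gamma$ is an eigenvalue of $\phi$.
\end{lem}

\begin{proof}
The group generated by $u(\Xi)$ is nonzero, finitely generated, and stable under multiplication by $\lambda$. So $\lambda$ is an algebraic integer. The jumps of $\alpha\circ t$ between touching tiles are bounded. This makes $f$ continuous, and following the tiles along a segment gives (\ref{lipschitz}).

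Suppose that $|\gamma|\ge|\lambda|$ and $\ell=0$. By (\ref{slope}) and Lemma \ref{rational}, $u$ vanishes on $L_f$. So there is an invariant subspace $L'\supsetneq L_f$ such that $\phi$ acts on $L'/L_f$ as a similarity of ratio $|\lambda|$, in a suitable Euclidean norm. For $e\in L'$, the invariance of $f$ along $L_f$ and (\ref{lipschitz}) give
$$|\Delta_ef|\le c\,|\gamma|^{-k}(1+|\lambda|^k|e|)\qquad\text{for all }k.$$
If $|\gamma|>|\lambda|$, then $f$ is constant along $L'$, contradicting the definition of $L_f$.

If $|\gamma|=|\lambda|$, the derivative $f'$ of $f$ along $L'/L_f$ is a bounded function, and $\phi$ transforms its values by an isometry. So the variance of $f'$ on a tile of $\phi^{-k}\T$ depends only on the type of the tile. By martingale convergence, the average of these variances over $A_0$ tends to $0$. The type of $A_0$ fills a definite proportion of $A_0$, so $f'$ is constant on $A_0$. Hence it is constant on every $\phi^kA_0$. Again $L'\subset L_f$, a contradiction.
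\end{proof}

\section{Substitutions along a fault}\label{sec-slices}

\subsection{Sliding}

If $C$ is a finite union of tiles of $\T$, we call these tiles {\em inner} and the others {\em outer}.

\begin{lem}\label{slide}
Suppose that $\one_C$ is invariant along $W$ on a convex open set $V$. Let $A$ be inner and $A'$ outer, with their $2$-neighborhoods in $V$. If $A+w$ and $A'$ contain a common $W$-wall, where $w\in W$, then $t_A+w-t_{A'}\in\Phi+W'$ for some $W'\in\VV$ with $W'\subset W$.
\end{lem}

\begin{proof}
Shift the inner tiles by $w$ and leave the outer tiles in place. The result tiles a ball of radius $2$ about a point of the wall. Apply the remark at the end of Section \ref{sec-perturb}.
\end{proof}

We often use the following consequence of Baire's theorem. If finitely many closed sets cover a wall, then those that contain a relatively open piece of it still cover it.

\begin{prop}\label{slices}
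The tiling $\T$ has finitely many fault directions, each invariant under a power of $\phi$. If $W$ is one of them, then a power of $\phi|_W$ is the expansion of a substitution on $W$. Moreover, there are arbitrarily large balls, in cosets of $W$, that are covered by tiles whose positions relative to the coset lie in one finite subset of $\R^d/W$.
\end{prop}

\begin{proof}
Let the fault lie in $\partial C$ and pass through $p$. After applying any sufficiently high power of $\phi$, we may assume that $\one_C$ is invariant along $W$ on $V=B(p,2D+4)$, and that $\partial C\cap V$ is a $W$-wall. Some inner tile and some outer tile share a piece of this wall near $p$. They still do after the inner one is shifted by any small $w\in W$. By Lemma \ref{slide}, $W\in\VV$. For the original direction, this says that $\phi^nW\in\VV$ for all large $n$. The first claim follows.

Now assume that $\phi W=W$. Let $\pi:\R^d\to\R^d/W$ be the projection and $\bar\phi$ the induced map. Put
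$$U_n=\phi^nB(p,1),\qquad S_n=\phi^n(\partial C\cap V).$$
At level $n$, the words inner and outer refer to $\phi^nC$. Lemma \ref{slide} applies to all tiles within distance $D$ of $U_n$.

{\em Step 1. There is a number $N$ with the following property. For every $n$ and every coset $P$ of $W$, the inner tiles in $U_n$ that meet $P$ and contain a $W$-wall lying in $S_n$ have at most $N$ positions modulo $W$.}
Fix $x\in P\cap U_n$. Shift such a tile along $W$ until it contains $x$. Its wall still lies in $S_n$, so it is covered by the outer tiles within distance $D$ of $x$. There are boundedly many of these, and one of them contains a piece of the wall. Lemma \ref{slide} gives the bound.

{\em Step 2. A periodic coset.}
A {\em contact} at level $n$ consists of an inner tile $A\subset U_n$, an outer tile $A'\subset U_n$, and an open set $O\subset U_n$ with $\emptyset\ne O\cap S_n\subset A\cap A'$. By Baire's theorem, contacts exist at all high levels. For the same reason, each contact is followed at some level $n+k$ by a contact whose tiles $\hat A,\hat A'$ satisfy
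$$\hat A\subset\phi^k(A\cap O),\qquad \hat A'\subset\phi^k(A'\cap O).$$
Iterate this. By Lemma \ref{slide}, contacts have finitely many offsets modulo $W$. So we may assume that $\hat A=A+\tau$ and $\hat A'=A'+\tau'$, with types preserved and $\pi\tau=\pi\tau'$. Replace $\phi$ by $\phi^k$, and count levels from this contact. Thus $A$, $A'$ and $O$ are now at level $0$, and $k=1$.

Put $K=\pi A\cap\pi A'$. Then $K+\pi\tau\subset\bar\phi K$. So the contraction $y\mapsto\bar\phi^{-1}(y+\pi\tau)$ has a fixed point $y_*\in K$. Since $\hat A\subset\phi O$, we have $y_*\in\pi O$. Put $P_j=\phi^j\pi^{-1}(y_*)$. Since $A$ is inner and $A'$ is outer, invariance along $W$ shows that every point of $U_j$ lying over $\bar\phi^jK$ belongs to $S_j$.

{\em Step 3. Finitely many states.}
Call a tile $F\subset\phi^jA$ {\em marked} at level $j$ if it meets $P_j$ and contains a $W$-wall lying over $\bar\phi^jK$. Its {\em state} is its type together with $\pi t_F-\bar\phi^jy_*$. By Step 1, the number of states at each level is bounded.

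If $F$ is marked at level $j$, then $F+\phi^j\tau$ is a tile in $\phi^j\hat A\subset\phi^{j+1}A$. It is marked at level $j+1$ and has the same state, because $\bar\phi y_*=y_*+\pi\tau$ and $K+\pi\tau\subset\bar\phi K$. So the sets of states increase with $j$, and only finitely many states occur in all.

The parent of a marked tile is marked. Moreover, the wall $S_j\cap\phi^jO$ lies in $\phi^j(A\cap A')$. By Baire's theorem, the marked tiles at level $j$ therefore cover $P_j\cap\phi^jO$. This proves the last claim. It also shows that there are at least $c\,|\det\phi|_W|^j$ marked tiles at level $j$. Form a graph on the states as in Lemma \ref{rational}. Distinct marked tiles give distinct paths, so Lemma \ref{digits} applies in $W$.
\end{proof}

\subsection{The set of eigenvalues}

\begin{proof}[Proof of Theorem \ref{necessary}, except for (b)]
Call a set of algebraic integers {\em dominant} if, with each member $\lambda$, it contains all conjugates of modulus at least $|\lambda|$. This property survives unions and powers. We show by induction on $d$ that the eigenvalues of some power of $\phi$ form a dominant set.

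Fault directions are proper subspaces. By Proposition \ref{slices} and induction, we may assume that each is invariant and has dominant spectrum. Then so does their sum $E$. Every other eigenvalue $\lambda$ has an eigenfunctional $u$ that vanishes on $E$. By Theorem \ref{faults}(b), $u$ takes finitely many values on the offsets of touching tiles. Lemma \ref{finite} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}(a)]
If there are no faults, Theorem \ref{faults} gives FLC. Otherwise the fault directions have dominant spectra inside one conjugacy class. Since the eigenvalues are simple, the directions are nested. Let $W$ be the largest.

Choose an eigenvalue $\gamma$ that occurs on $W$, and an eigenvalue $\lambda$ that does not. Then $|\gamma|>|\lambda|$. The eigenfunctional $u$ for $\lambda$ vanishes on $W$, so Lemma \ref{finite} applies, with $\sigma(\lambda)=\gamma$. The map $\ell$ is nonzero on the real eigenspace of $\gamma$, which lies in $W$. So $f$ grows linearly in some direction in $W$. But $\alpha$ depends only on the position modulo $W$. By the last claim of Proposition \ref{slices}, $f$ has bounded oscillation on arbitrarily large balls in cosets of $W$. This is a contradiction.
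\end{proof}

\section{Multiplicities}\label{sec-mult}

Faults alone do not control multiplicities, since their directions may overlap in complicated ways. We use rational subspaces instead, and show that modulo a maximal one the address function cannot jump.

Choose $R$ of maximal dimension among the proper subspaces that are rational for some power of $\phi$, and pass to that power. Let $\lambda$ be an eigenvalue of multiplicity $n$ on $\R^d/R$. Let the components of $u:\R^d\to\C^n$ be a basis of the generalized eigenfunctionals for $\lambda$ that vanish on $R$. Let $\gamma=\sigma(\lambda)$ satisfy $|\gamma|>|\lambda|$, and form the address function $f$.

\begin{prop}\label{affine}
The function $f$ is affine and is constant along $R$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{necessary}(b), assuming Proposition \ref{affine}]
The map $\ell$ of (\ref{slope}) is now defined on $\R^d$, vanishes on $R$, and equals $\sigma\circ u$ on $\Xi$. Suppose that $c\cdot\ell=0$ with $c\in\C^n$. Then $\sigma^{-1}(c)\cdot u$ vanishes on $\Xi$, which spans $\R^d$. So $c=0$. Thus the components of $\ell$ are $n$ independent generalized eigenfunctionals for $\gamma$ on $\R^d/R$. This gives the required inequality on $\R^d/R$. It holds on $R$ by Lemma \ref{rational} and induction on $d$. Add the two.
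\end{proof}

We prove the proposition through three lemmas. The first uses Schief's device of a maximal neighborhood \cite{Sc}.

\begin{lem}\label{alongR}
For every $e\in R$ we have $\Delta_ef=0$ almost everywhere.
\end{lem}

\begin{proof}
Consider the pairs (type, position modulo $R$) of tiles of $\T$. Boundedly many lie in any ball of radius $D+1$ in $\R^d/R$. Choose $y\in\R^d$ so that the ball centered at its image contains as many as possible. Some supertile $\phi^kA_0$ contains $B(y,1)$ and tiles representing all these pairs.

Whenever a translate of this supertile by a vector $v$ occurs, maximality implies that the pairs near $y+v$ are exactly the translates of those near $y$. Hence $|\alpha(t(x+e))-\alpha(t(x))|$ has one bound for all such $v$, all $x\in B(y+v,1)$, and all $e\in R$.

These balls fill a definite proportion of every sufficiently large supertile. By martingale convergence, for almost every $x$ there are infinitely many $j$ such that $\phi^jx$ lies in one of them. Along these $j$,
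$$\Delta_ef(x)=J_\sigma^{-j}\,(\Delta_{\phi^je}f)(\phi^jx)\longrightarrow0.\qedhere$$
\end{proof}

Call a nonempty list of subspaces $(W_1,\dots,W_s)$ {\em tame} if $\Delta_{w_1}\cdots\Delta_{w_s}f$ is essentially bounded, uniformly over $w_l\in W_l$ with $|w_l|\le1$. By telescoping, any other bound on the $|w_l|$ gives the same notion.

\begin{lem}\label{tame}
There is a tame list whose members are invariant under a power of $\phi$ and are not contained in $\ker u$.
\end{lem}

\begin{proof}
Near any point, $\T$ is a small displacement of a translate of a reference list. There, $u\circ t$ is the sum of a constant, a function with values in a fixed finite set, and a combination of indicators of clusters modulo $\ker u$. By (\ref{pde}), short differences along those $V_l$ that are not in $\ker u$ kill the clusters. So the iterated difference of $u\circ t$ takes finitely many values, and then so does that of $\alpha\circ t$. These $V_l$ therefore form a tame list.

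Consider all tame lists with no member in $\ker u$. This class is preserved by $\phi^{\pm1}$. If $(W_i)$ and $(W_j')$ belong to it, so does the list of all sums $W_i+W_j'$. To see this, write each $\Delta_{w+w'}$ as a translate of $\Delta_w$ plus $\Delta_{w'}$, and expand the product. Every term contains either a factor from each $W_i$ or a factor from each $W_j'$.

Associate to a list the set $\bigcup_iW_i^\perp$ in the dual space. The operation above intersects these sets. Finite unions of subspaces satisfy the descending chain condition, so there is a smallest such set, and it is invariant under $\phi$. Hence $\phi$ permutes the inclusion-minimal members of a corresponding list. Replace each member of that list by a minimal member contained in it.
\end{proof}

For a nonempty list $(W_1,\dots,W_s)$, let $\Theta(x)\subset\C^n$ be the set of essential limiting values of $\Delta_{w_1}\cdots\Delta_{w_s}f(y)$ as $y\to x$ and $w_l\to0$ in $W_l$. That is, $z\in\Theta(x)$ if for every $\epsilon>0$ there are $w_l\in W_l$, shorter than $\epsilon$, for which this difference is within $\epsilon$ of $z$ on a subset of $B(x,\epsilon)$ of positive measure. The map $\Theta$ has closed graph, and $\Theta(x)=\{0\}$ almost everywhere. It is covariant if the $W_l$ are invariant.

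\begin{lem}\label{gap}
If the list is not tame, then some $\Theta(x)$ contains a nonzero vector.
\end{lem}

\begin{proof}
Let $b\ge1$ bound $|f-\alpha\circ t|$. Let $r$ bound the number of tiles that meet a ball of radius $s+1$. Let $\NN$ be the finite set of $\nu\in\Z^r$ with $\sum_i|\nu_i|\le2^s$. By linear algebra there is $\kappa$ with the following property. If $c\in(\C^n)^r$ and $|\nu\cdot c|\le M$ for all $\nu$ in some subset of $\NN$, then moving each $c_i$ by at most $\kappa M$ makes these $\nu\cdot c$ vanish. Put $\Gamma=2^{s+2}(\kappa+1)$.

Fix a ball $B(x,s+1)$, and let $c_i=\alpha(t_{A_i})$ for the tiles $A_i$ that meet it. By the pigeonhole principle there is $M$, with $b\le M\le b\,\Gamma^{|\NN|}$, such that no $|\nu\cdot c|$ lies in $(M,\Gamma M]$. Choose $c'$ within $\kappa M$ of $c$ so that $\nu\cdot c'=0$ whenever $|\nu\cdot c|\le M$. The step function $g=\sum_ic_i'\one_{A_i}$ is within $(\kappa+1)M$ of $f$ on the ball. Every $s$-fold difference of $g$ in the ball has the form $\nu\cdot c'$. If it is nonzero, the corresponding difference of $f$ has norm at least
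$$\Gamma M-2^s\kappa M-2^s(\kappa+1)M\ge1.$$

Since the list is not tame, we can choose $x$ and $w_l$ so that $\Delta_{w_1}\cdots\Delta_{w_s}f$ exceeds $2^s(\kappa+1)b\,\Gamma^{|\NN|}$ in norm on a subset of $B(x,1)$ of positive measure. The same difference of $g$ is then nonzero there. For every $k$, that difference is a sum of translates of the difference with steps $w_l/k$. So the latter is nonzero for $g$, and has norm at least $1$ for $f$, on a subset of $B(x,s+1)$ of positive measure. Let $k\to\infty$ and use compactness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{affine}]
Pass to a power so that Lemma \ref{tame} gives a list of invariant subspaces. Take a shortest tame sublist $(W_1,\dots,W_s)$. Since $W_1$ is invariant and not in $\ker u$, it contains a vector $e$ in the real generalized eigenspace of $\lambda$ with $u(e)\ne0$. In particular, $e\notin R$.

Suppose that $w_l\in W_l$ and $|\phi^kw_l|\le1$ for $l\ge2$. Apply $\phi^k$, and cut $\phi^ke$ into steps of length at most one. Tameness gives
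\begin{equation}\label{propagate}
\|\Delta_e\Delta_{w_2}\cdots\Delta_{w_s}f\|_\infty\le c\,\|J_\sigma^{-k}\|\,(1+|\phi^ke|).
\end{equation}
The right side tends to $0$ as $k\to\infty$, because $|\gamma|>|\lambda|$. The same holds for every multiple of $e$.

Suppose that $s\ge2$, and form $\Theta$ for the list $(W_2,\dots,W_s)$. By (\ref{propagate}) and Lemma \ref{alongR}, $\Theta$ is invariant along $R+\R e$. By Lemma \ref{covariant} and the maximality of $R$, it is invariant along all of $\R^d$. So $\Theta(x)=\{0\}$ for all $x$. By Lemma \ref{gap} the shorter list is tame, a contradiction.

Thus $s=1$, and (\ref{propagate}) says that $f$ is constant along $e$. So the rational subspace $L_f$ contains $R+\R e$, and must be $\R^d$.
\end{proof}

\section{Realizing expansions}\label{sec-realize}

We first treat one conjugacy class. The idea of inflating a surface in a lattice and then refining it comes from \cite{Th,K3}. Labeling points by their surroundings is the method of \cite{So}.

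\begin{prop}\label{block}
Let $M$ be an integer matrix with an invariant splitting $\R^N=E\oplus F$. Suppose that the eigenvalues on $E$ are larger in modulus than $1$ and than all eigenvalues on $F$. Then a power of $\phi=M|_E$ is the expansion of a substitution.
\end{prop}

\begin{proof}
Make $E$ and $F$ orthogonal, and write $p=(p_E,p_F)$. After passing to a power, $\|\phi^{-1}\|\le1/2$ and $\|M|_F\|\,\|\phi^{-1}\|\le\epsilon$, where $\epsilon=1/(4\sqrt N)$. Let every point of $\R^N$ lie within $\kappa$ of $\Z^N$, and put $\rho=8\kappa$. A {\em net} is a set $\Lambda\subset\Z^N$ such that every point of $E$ is within $2\rho$ of some $p_E$ with $p\in\Lambda$, and distinct $p,q\in\Lambda$ satisfy
$$|p_E-q_E|\ge\rho,\qquad|p_F-q_F|\le|p_E-q_E|.$$

Any $\frac12$-Lipschitz map $g:E\to F$ produces a net, as follows. Let $Y$ be the set of $q\in\Z^N$ with $|q_F-g(q_E)|\le2\kappa$. Its projection is $\kappa$-dense in $E$, and
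$$|q_F-q_F'|\le\tfrac12|q_E-q_E'|+\tfrac12\rho\qquad(q,q'\in Y).$$
Color $\Z^N$ by residues modulo an integer $Q$, chosen so that distinct points of the same color are at least $2\rho$ apart. Points of $Y$ with the same color then have projections at least $\rho$ apart. Go through the colors in a fixed order. Keep each point of $Y$ whose projection is at distance at least $\rho$ from those of the points already kept. The result is a net.

Given a net $\Lambda$, let $\Lambda'$ be the net produced by the map $g$ with orthonormal coordinates
$$g_l(x)=\min_{p\in M\Lambda}\big(p_{F,l}+2\epsilon|x-p_E|\big).$$
The set $M\Lambda$ is an $\epsilon$-Lipschitz graph over its projection. So the minimum is attained within three times the distance from $x$ to that projection. Thus $\Lambda'$ is determined by $M\Lambda$ through a rule of bounded range, and this rule commutes with translations by $Q\Z^N$.

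The {\em parent} of $q\in\Lambda'$ is the $p\in\Lambda$ for which $\phi p_E$ is nearest to $q_E$, with ties broken lexicographically. Label each point $p$ of a net by its color and by the set of differences $p'-p$ with $|p_E'-p_E|\le R_0$. There are finitely many labels. Since $\|\phi^{-1}\|\le1/2$, for large $R_0$ the label of $p$ determines the labels of its children $q$ and the vectors $q-Mp$. This gives a finite graph with digits $(q-Mp)_E$.

Paths correspond to descendants, whose projections are $\rho$-separated. The $n$-th iterate of a net has at least $c|\det\phi|^n$ points over $\phi^nB_1$ when $n$ is large, and they descend from boundedly many points. Apply Lemma \ref{digits}.
\end{proof}

Next we stack one substitution over another, shearing as in Kenyon's example \cite{K2}.

\begin{prop}\label{stack}
Let $W$ be a nonzero proper invariant subspace. Suppose that $\phi_1=\phi|_W$ and the induced map $\phi_2$ on $\R^d/W$ are expansions of substitutions. Then a power of $\phi$ is the expansion of a substitution with ILC.
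\end{prop}

\begin{proof}
Write $\R^d=W\oplus(\R^d/W)$, so that $\phi$ is block triangular. After passing to a power, $\|\phi_1^{-1}\|\le1/3$, and two tiles touch in the subdivision of some prototile of the second substitution. Let $e_0$ be the edge for one of them, and let $w\in W$ be a parameter. Give the product of the two graphs the digits $(d_1,d_2)$, adding $(w,0)$ whenever the second edge is $e_0$.

Once the second path is fixed, the vectors $d_\omega$ are those of the first substitution, translated by a common vector. So Lemma \ref{digits} applies, and we get a substitution for every $w$.

Choose infinite paths $\omega,\omega'$ in the second graph that lead to a common point $y$ of the two touching tiles, with only $\omega$ beginning with $e_0$. Put $\epsilon_k=\one_{\omega_k=e_0}-\one_{\omega_k'=e_0}$, so that $\epsilon_1=1$. Over $y$, a new prototile contains two translates of one prototile of the first substitution. They differ by a constant plus $\sum_k\epsilon_k\phi_1^{-k}w$. The operator in this sum is invertible, so the two translates meet for an open set of $w$.

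For such $w$, at each level $n$ there are two touching tiles whose offset has first coordinate in $\Lambda_0+p_nw$. Here $\Lambda_0$ is a countable group independent of $w$, and
$$p_n=\sum_{k\le n}\epsilon_k\phi_1^{n-k}.$$
Since $p_n^{-1}\to0$, the $p_n$ take infinitely many values. For $w$ outside a countable union of proper affine subspaces, distinct values give distinct offsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Part (a) was proved in Section \ref{sec-slices}. Choose a conjugacy class that meets the spectrum. Take one eigenvector for each eigenvalue in that class, in complex conjugate pairs, and let $W$ be the real subspace that they span. The map $\phi|_W$ is conjugate to the dominant part of a companion matrix, so Proposition \ref{block} applies to it. If $W\ne\R^d$, which is case (b), then the quotient map again has Perron spectrum. Use induction on $d$ and Proposition \ref{stack}.
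\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Sufficiency is part of Theorem \ref{dichotomy}. For necessity, Theorem \ref{necessary} leaves only the case in which $|\gamma|=|\lambda|$, $\gamma\notin\{\lambda,\bar\lambda\}$, and $m(\lambda)\ge2$.

Ferguson \cite{Fe} proved that if an irreducible rational polynomial has exactly $k$ roots on a circle centered at $0$, one of them real, then it is a polynomial in $x^k$. By stability, neither $\lambda$ nor $\gamma$ can then be real. Since $\gamma$ is an eigenvalue, $d\ge2m(\lambda)+2m(\gamma)\ge6$. So this case is excluded by either hypothesis.
\end{proof}

\section{Geography of expansion maps}\label{sec-geography}

To decide what the powers of an expanding map $\phi$ can do, we ask three questions in turn.
\begin{enumerate}
\item Are the eigenvalues algebraic integers? If not, no power is an expansion. If so, pass to a stable power.
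\item Is the spectrum Perron? If not, no power is an expansion, with the possible exception described below. If so, some power is an expansion.
\item Are the eigenvalues simple and mutually conjugate? If so, FLC is automatic. If not, ILC occurs.
\end{enumerate}

One case remains open. In dimension at least six, we have not ruled out two conjugate non-real eigenvalues with the same modulus and different multiplicities. The estimate (\ref{propagate}) gives no decay there. We expect that this case does not occur.

Our results also concern powers of $\phi$ rather than $\phi$ itself, and tiles up to translation rather than up to isometry. An extension to rotations would need a substitute for (F1).

\appendix
\section{Examples}

\subsection{The plane}

The shear tiling of \cite{FR,FS} has a scalar expansion. Its eigenvalue is repeated, so it falls under Theorem \ref{dichotomy}(b).

By contrast, consider a planar similarity whose rotation angle is not a rational multiple of $\pi$. No power of it has an invariant line. By Proposition \ref{slices} and Theorem \ref{faults}, every substitution with this expansion has FLC, however wild its tiles are. By Theorem \ref{dichotomy}(a), the same holds for the diagonal map in \cite{KS} whose entries are the two large roots of $x^3-x^2-4x+3$.

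\subsection{Obstructions that volume does not see}

For any substitution, $|\det\phi|$ is the leading eigenvalue of a primitive integer matrix. The maps
$$\operatorname{diag}(3-\sqrt2,\ 2+\sqrt2)\quad\text{and}\quad\operatorname{diag}(3+\sqrt2,\ 3-\sqrt2,\ 3-\sqrt2,\ 2+\sqrt2)$$
pass this test, having determinants $4+\sqrt2$ and $7(4+\sqrt2)$. Nevertheless, no power of either is an expansion. The first violates Theorem \ref{necessary}(a), and the second violates only Theorem \ref{necessary}(b).

\subsection{An expansion that forces ILC}

Let $\gamma=3+\sqrt2$ and $\lambda=3-\sqrt2$, and consider
$$\phi(x,y,z)=(\gamma x+y,\ \gamma y,\ \lambda z).$$
Kenyon and Solomyak \cite{KS} conjectured that no FLC tiling has this expansion; non-diagonalizable maps were later treated in \cite{Kw}. The map has Perron spectrum, so some power of it is the expansion of a substitution. We check directly that every such substitution has ILC.

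A power of $\phi$ has the same form after rescaling $x$, with conjugate numbers $\gamma>\lambda>1$. Assume FLC, so that every address function is continuous and satisfies (\ref{lipschitz}). Take $u=z$ and $\sigma(\lambda)=\gamma$. By (\ref{lipschitz}) and scaling, $f$ is constant along the $z$-axis. By Lemma \ref{finite}, $\ell\ne0$. So $L_f$ is the $xz$-plane or $\R^3$.

In the first case, $f=cx+h(y)$ with $c\ne0$, and $h(\gamma y)=\gamma h(y)-cy$. Then
$$h(\gamma^k)=\gamma^kh(1)-kc\gamma^{k-1},$$
which contradicts (\ref{lipschitz}).

In the second case, $\sigma(z(v))=c\,y(v)$ on $\Xi$ with $c\ne0$. Hence $\sigma^{-1}(y(v))=c'z(v)$ on $\Xi$ with $c'\ne0$. Let $(g_1,g_2)$ be the address function for $u=(y,x)$ and $\sigma^{-1}$. The function $g_1-c'z$ is bounded and is multiplied by $\lambda$ under $\phi$, so it vanishes. Thus $g_2\circ\phi=\lambda g_2+c'z$, and
$$g_2(0,0,\lambda^k)=\lambda^kg_2(0,0,1)+kc'\lambda^{k-1}.$$
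This also contradicts (\ref{lipschitz}).

\end{document}
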